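\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open problem}
\newcommand{\la}{\lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hK}{\hat{K}}
\newcommand{\hP}{\hat{P}^{*}}
\newcommand{\ev}{\textup{ even}}
\newcommand{\od}{\textup{ odd}}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\BB}{(\mathrm{B}_n,\mathrm{B}_n)}
\newcommand{\BC}{(\mathrm{B}_n,\mathrm{C}_n)}
\newcommand{\CB}{(\mathrm{C}_n,\mathrm{B}_n)}

\begin{document}

\title[Products of rectangular Macdonald--Koornwinder polynomials]
{Bounded Littlewood identities and products of rectangular
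Macdonald--Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the product of two equal-parameter Macdonald polynomials of type
$\BB$ indexed by rectangles, and show that every coefficient factorises.
This formula was posed as an open problem by Rains and Warnaar, whose bounded
Littlewood identity is the limit in which one rectangle becomes infinitely
wide. The same argument gives product formulas for three further families of
Koornwinder polynomials. For one of these the limit is new as well, and we
obtain the bounded and unbounded Littlewood identities over partitions with
empty $2$-core conjectured by Lee, Rains and Warnaar.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Littlewood identities and rectangular products}
In 1998 Okada \cite[Theorem 2.5]{Okada} decomposed the product of two odd
orthogonal characters of rectangular shape:
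\begin{equation}\label{Okada}
\mathrm{so}_{2n+1,(\frac{m_1}{2})^n}(x)\,\mathrm{so}_{2n+1,(\frac{m_2}{2})^n}(x)
=\sum_{\la_1\leq\min\{m_1,m_2\}}\mathrm{so}_{2n+1,(\frac{m_1+m_2}{2})^n-\la}(x).
\end{equation}
Here and below $x=(x_1,\dots,x_n)$, and such sums run over partitions of length
at most $n$. Letting $m_2$ tend to infinity gives Macdonald's bounded Littlewood
identity
\[
\sum_{\la_1\leq m}s_\la(x)=(x_1\cdots x_n)^{\frac m2}\,\mathrm{so}_{2n+1,(\frac m2)^n}(x),
\]
and a second limit gives Littlewood's product for $\sum_\la s_\la$.

The last two identities have known analogues for Macdonald polynomials.
For a square $s=(i,j)\in\la$ write
\begin{gather*}
a=\la_i-j,\quad a'=j-1,\quad \hat a=\la_i+j-1,\\
l=\la'_j-i,\quad l'=i-1,\quad \hat l=\la'_j+i-1,
\end{gather*}
and set
\[
A_s(u):=1-uq^{-a'}t^{l'},\qquad \hat A_s(u):=1-uq^{-\hat a}t^{\hat l},\qquad
b^{\mathrm{el}}_\la:=\prod_{l\ev}\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}.
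\]
A product labelled by a parity condition is over the squares of $\la$ that
satisfy it. The main theorem of Rains and Warnaar \cite[Theorem 1.1]{RW} is
\begin{equation}\label{RWmain}
\sum_\la b^{\mathrm{el}}_\la\prod_{l'\ev}\frac{A_s(q^m)}{A_s(q^{m-1}t)}\,P_\la(x;q,t)
=(x_1\cdots x_n)^{\frac m2}P^{\BB}_{(\frac m2)^n}(x;q,t,t).
\end{equation}
They proposed a $q,t$-analogue of \eqref{Okada} that contains \eqref{RWmain},
and asked for a proof \cite[Open problem 6]{RW}. Our first result provides one.

\begin{theorem}\label{ThmB}
For nonnegative integers $m_1,m_2$,
\begin{multline*}
P^{\BB}_{(\frac{m_1}{2})^n}(x;q,t,t)\,P^{\BB}_{(\frac{m_2}{2})^n}(x;q,t,t)
=\sum_\la b^{\mathrm{el}}_\la
\prod_{l'\ev}\frac{A_s(q^{m_1})A_s(q^{m_2})}{A_s(q^{m_1-1}t)A_s(q^{m_2-1}t)}\\
\times\prod_{l\ev}\frac{\hat A_s(q^{m_1+m_2-1}t)}{\hat A_s(q^{m_1+m_2})}\;
P^{\BB}_{(\frac{m_1+m_2}{2})^n-\la}(x;q,t,t).
\end{multline*}
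\end{theorem}

The summand vanishes unless $\la_1\leq\min\{m_1,m_2\}$. The limit
$m_2\to\infty$ is \eqref{RWmain}, the case $q=t$ is \eqref{Okada}, and the case
$n=1$ is Rogers' linearisation formula for the continuous $q$-ultraspherical
polynomials \cite[\S8.5]{GR}.

Our proof does not use \eqref{RWmain}, and it treats four families of
Koornwinder polynomials at once, see Theorem~\ref{ThmMain} and
Corollary~\ref{CorProducts}. The second family settles
\cite[Open problem 7]{RW}, after a correction to its statement. The third
extends the bounded Kawanaka identity \cite[Theorem 4.6]{RW}. For the fourth,
even the unbounded Littlewood identity was conjectural. If $\la$ has empty
$2$-core, let
\begin{gather*}
b^{\mathrm{tc}}_\la:=\frac{\prod_{a+l\ev}q^{1-\la_i}t^{i-1}(1-q^at^{l+1})}
{\prod_{a+l\od}q^{1-\la_i}t^{i-1}(1-q^{a+1}t^l)},\qquad
w_\la:=\prod_{s\in\la}\big(q^{-a'}t^{l'}\big)^{(-1)^{a'+l'}},\\
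b^{\mathrm{tc}}_{\la;m}:=b^{\mathrm{tc}}_\la\,
\frac{\prod_{a'+l'\ev}A_s(q^{2m})}{\prod_{a'+l'\od}A_s(q^{2m-1}t)}.
\end{gather*}

\begin{theorem}\label{ThmCore}
For $m$ a nonnegative integer, and with $\la$ running over partitions with empty
$2$-core,
\begin{align}
\sum_\la b^{\mathrm{tc}}_{\la;m}P_\la(x;q,t)
&=(x_1\cdots x_n)^mK_{m^n}\big(x;q,t;\pm q^{1/2},\pm t^{1/2}\big),\label{core1}\\
\sum_\la\frac{w_\la+q^m/w_\la}{1+q^m}\,b^{\mathrm{tc}}_{\la;m}P_\la(x;q,t)
&=(x_1\cdots x_n)^mK_{m^n}\big(x;q,t;\pm1,\pm(qt)^{1/2}\big).\label{core2}
\end{align}
\end{theorem}

Here $K_\la$ is a Koornwinder polynomial. For $m\to\infty$ the first identity
becomes
\[
\sum_\la b^{\mathrm{tc}}_\la P_\la(x;q,t)=
\prod_i\frac{(tx_i^2;q^2)_\infty}{(x_i^2;q^2)_\infty}
\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty}.
\]
Theorem~\ref{ThmCore}, its limits, and the vanishing integrals equivalent to it
by \cite[Proposition 4.9]{RW} were conjectured by Lee, Rains and Warnaar
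\cite[Conjectures 9.2, 9.4 and 9.5]{LRW}. Albion \cite{Albion} proved the Schur
case $q=t$. Identity \eqref{core1} is also a $q$-analogue of the first identity
in \cite[Open problem 1]{RW}, to which it reduces for $q=0$.

As far as we know, Theorems~\ref{ThmB} and \ref{ThmCore} were open for general
$q$ and $t$. Yamaguchi \cite{Yamaguchi} gives all structure constants of the
Koornwinder polynomials, but as sums over alcove walks. The closest factorised
formulas are the branching rules of \cite[Theorem 1.1]{LRW}, which were derived
from elliptic hypergeometric identities. For recent refinements of the Schur
case of \eqref{RWmain}, see \cite{HKKO}.

\subsection{Outline}
The coefficients in Theorem~\ref{ThmB} are rational functions of
$Q_1=q^{m_1/2}$ and $Q_2=q^{m_2/2}$. With the product $Q_1Q_2$ held fixed, we
locate as many zeros in $Q_1$ as there can be poles. This determines each
coefficient up to a function of $Q_1Q_2$, which we then find from a symmetry
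under complementation of partitions.

Section~\ref{SecMK} collects the results we need on Koornwinder and
interpolation polynomials. The zeros are found in Section~\ref{SecZero}.
Section~\ref{SecProducts} states the product formulas and completes the proofs,
and Section~\ref{SecOpen} lists what remains open.

\section{Macdonald--Koornwinder theory}\label{SecMK}

\subsection{Partitions}
We use the notation of \cite{RW}. The parameters $q,t$ are indeterminates, and
we work over $\mathbb{Q}(q^{1/2},t^{1/2})$, extended by further indeterminates
when needed. Set
\[
q_1:=q,\qquad q_2:=1/t,\qquad p:=q_1q_2,\qquad
\M:=\{q_1^jq_2^i: i,j\in\mathbb{Z}_{\geq0}\},
\]
and $\br{u}:=u^{-1/2}-u^{1/2}$. For $s=(i,j)\in\la$ let
\[
\chi_s:=q_1^{j-1}q_2^{i-1},\qquad \psi_s:=q_1^{\la_i+j-2}q_2^{\la'_j+i-2},
\]
and put $X_\la:=\sum_{s\in\la}\chi_s$ and $\Psi_\la:=\sum_{s\in\la}\psi_s$.

\begin{lemma}
For $n\geq l(\la)$ and $Y_i:=q_1^{\la_i}q_2^{i-1}$ \textup{(}$1\leq i\leq n$\textup{)},
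\begin{align}
(1-q_1)X_\la&=\sum_i(q_2^{i-1}-Y_i),\label{Xrows}\\
p(1-q_1)\Psi_\la&=q_2^n\sum_iY_i+(1-q_2)\sum_{i<j}Y_iY_j-q_2\sum_iY_i^2,\label{Psirows}\\
2p\Psi_\la+2X_\la&=(1+q_1)(1+q_2)X_\la(q_1^2,q_2^2)+(1-q_1)(1-q_2)X_\la^2.\label{PsiX}
\end{align}
\end{lemma}

\begin{proof}
The first formula is clear. Grouping the squares of row $i$ by the length $k$ of
their column, this row contributes
$Y_i\sum_{k=i}^n(Y_{k+1}-q_2Y_k)$ to the left side of \eqref{Psirows}, where
$Y_{n+1}:=q_2^n$. Summing over $i$ gives \eqref{Psirows}. Substituting
\eqref{Xrows} and \eqref{Psirows} in \eqref{PsiX} verifies the last formula.
\end{proof}

\subsection{Virtual Koornwinder polynomials}
Let $\hat\Lambda$ be the completion by degree of the ring of symmetric
functions. Linear combinations in $\hat\Lambda$ may be infinite. For
$\bt=(t_0,t_1,t_2,t_3)$ put
\[
\kappa=\kappa(\bt):=q^2/t_0t_1t_2t_3.
\]
Rains' virtual Koornwinder polynomials
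$\hK_\la(Q;\bt)=\hK_\la(x;q,t,Q;\bt)$ form a basis of $\hat\Lambda$, and are
symmetric in the $t_r$. They have the following properties, see
\cite[\S\S6--7]{Rains05} and \cite[\S2.6]{RW}. Where these sources treat the
lifted polynomials, the statement is transferred by the Cauchy identity
\cite[Theorem 7.14]{Rains05}.

\begin{itemize}
\item[(K1)] $\hK_\la(Q;\bt)=P_\la+\sum_{\mu\supsetneq\la}u_{\la\mu}P_\mu$. The
$u_{\la\mu}$ are rational in $Q$ and $\bt$, and are regular at nonzero values of
these unless $Q^2\in\kappa\M$. For $\la\subset m^n$,
\begin{equation}\label{virtual}
\hK_\la(x_1,\dots,x_n;q,t,q^m;\bt)=(x_1\cdots x_n)^mK_{m^n-\la}(x;q,t;\bt).
\end{equation}
\item[(K2)] $\hK_\la$ is regular at $Q=0$, and $\hK_\la(0;\bt)=P_\la\Phi$ with
\[
\Phi:=\prod_i\frac{\prod_r(t_rx_i;q)_\infty}{(x_i^2;q)_\infty}
\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty}.
\]
It is unchanged when $q,t,Q$ and all $t_r$ are inverted, and is therefore regular
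at $Q=\infty$.
\item[(K3)] Let $J\subset\{0,1,2,3\}$ have even size, and obtain $\bt^J$ from
$\bt$ by replacing $t_r$ with $q/t_r$ for $r\in J$. Then
$\hK_\la(Q;\bt)=\Pi_J\hK_\la(Q/y_J;\bt^J)$, where
\[
y_J:=\prod_{r\in J}\frac{q^{1/2}}{t_r},\qquad
\Pi_J=\Pi_J(\bt):=\prod_{r\in J}\prod_i\frac{(t_rx_i;q)_\infty}{(qx_i/t_r;q)_\infty}.
\]
\item[(K4)] Let $\tilde\omega$ act in degree $d$ as $(t/q)^{d/2}\omega_{q,t}$. Then
\[
\tilde\omega\hK_\la(x;q,t,Q;\bt)=\prod_{s\in\la}\frac{\br{q^{a+1}t^l}}{\br{q^at^{l+1}}}\;
\hK_{\la'}\big(x;t,q,1/Q;-(qt)^{1/2}/\bt\big),
\]
and $\tilde\omega P_\la(q,t)$ is the same multiple of $P_{\la'}(t,q)$.
\end{itemize}

The letter $J$ will always denote a subset of even size, and $J^c$ its
complement. Note that $y_Jy_{J^c}=\kappa$. If $\bt$ contains $-1$ and
$-q^{1/2}$, then (K3) and \cite[Lemma 2.3]{RW} extend \eqref{virtual} to
half-integers $m$. The right side then contains the $\mathrm{B}_n$ polynomial
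indexed by a half-partition, which we also write as $K_{m^n-\la}$.

Define
\[
E(u):=\prod_i(1-ux_i),\qquad
H(u):=\prod_i\frac{((qt)^{1/2}ux_i;q)_\infty}{((q/t)^{1/2}ux_i;q)_\infty}
=\tilde\omega^{-1}E(-u),
\]
and write $E(u^\pm):=E(u)E(1/u)$ and $H(u^\pm):=H(u)H(1/u)$.

\begin{lemma}\label{LemStrips}
Let $Q$ be an indeterminate. In each line below, the element on the left is a
linear combination of those on the right, with the inequality holding for all
$k\geq1$.
\begin{align*}
E(u^\pm)\hK_\mu(Q;\bt)&:&&\hK_\la(q_1Q;\bt),&&\la_k\leq\mu_k+2,\\
H(u^\pm)\hK_\mu(Q;\bt)&:&&\hK_\la(q_2Q;\bt),&&\la_{k+2}\leq\mu_k,\\
\hK_\mu(Q;\bt)&:&&\hK_\la(Q;q_1t_0,t_1,t_2,t_3),&&\la_k\leq\mu_k+1,\\
\hK_\mu(Q;\bt)&:&&\hK_\la(Q;q_2t_0,t_1,t_2,t_3),&&\la_{k+1}\leq\mu_k.
\end{align*}
\end{lemma}

\begin{proof}
By (K4) it is enough to prove the first and third lines. By rationality we may
take $\bt$ generic, $Q=q^m$ and $n$ variables, with $m,n$ large.

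Van Diejen's Pieri formula \cite{vD,Sahi} shows that
$K_\rho\prod_i(x_i+x_i^{-1}-u-u^{-1})$ is a combination of the $K_\sigma$ with
$\abs{\sigma_i-\rho_i}\leq1$ for all $i$. This is the first line.

Let $K'_\nu$ have $qt_0$ in place of $t_0$. Comparing the two densities, the
coefficient of $K'_\nu$ in $K_\rho$ is proportional to the scalar product, with
parameters $\bt$, of $K_\rho\prod_i(1-t_0x_i)(1-t_0/x_i)$ and $K'_\nu$. The
first of these involves only $K_\sigma$ with $\sigma_i\geq\rho_i-1$. By (K1),
the second involves only $K_\sigma$ with $\sigma\subset\nu$. So the coefficient
vanishes unless $\nu_i\geq\rho_i-1$ for all $i$, which is the third line.
\end{proof}

\subsection{Interpolation polynomials}
The virtual version $\hP_\la(Q;w)$ of Okounkov's $\mathrm{BC}_n$ interpolation
polynomial $\bar P^*_\la(x;q,t,w)$ is defined by the analogue of
\eqref{virtual}. We need three facts from \cite{Okounkov} and
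\cite[\S\S3, 6, 7]{Rains05}.

\begin{itemize}
\item[(I1)] $\hP_\la(Q;w)=P_\la+\sum_{\mu\supsetneq\la}v_{\la\mu}P_\mu$, where the
$v_{\la\mu}$ are Laurent polynomials in $Q$ and $w$. Also $\hP_0(1;w)=1$.
\item[(I2)] $E(u^\pm)\hP_\mu(Q;w)$ is a combination of the $\hP_\la(q_1Q;w)$ with
$\la/\mu$ a vertical strip. Dually, $H(u^\pm)\hP_\mu(Q;w)$ is a combination of
the $\hP_\la(q_2Q;w)$ with $\la/\mu$ a horizontal strip.
\item[(I3)] There are Laurent polynomials $k_\nu$ in $Q,t_0,\dots,t_3$ such that
\[
\hK_0(Q;\bt)=\sum_\nu k_\nu\prod_{s\in\nu}\frac{1-Q/\chi_s}{1-Q^2/\kappa\chi_s}\;\hP_\nu(Q;t_0).
\]
\end{itemize}

The last of these is Okounkov's binomial formula for $K_{m^n}$, summed in reverse
order. Up to a monomial and a function of $q,t$, the coefficient $k_\nu$ is
$\prod_{s\in\nu}\prod_{r=1}^3(1-Qt_0t_r/q\chi_s)$.

\subsection{Pieri operators}\label{SecPieri}
Put $\hat t_0:=(q/\kappa)^{1/2}$, $\hat t_r:=t_0t_r/\hat t_0$ for $r\geq1$, and
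$z(\mu):=(\hat t_0q^{\mu_i}t^{n-i})_{i=1}^n$. For $\abs q<1$ let
\[
\Gamma(z):=\prod_i\frac{(z_i^2;q)_\infty}{\prod_r(\hat t_rz_i;q)_\infty}
\prod_{i<j}\frac{(z_iz_j;q)_\infty}{(tz_iz_j;q)_\infty}.
\]
We use two consequences of the evaluation and duality theorems of Cherednik,
van Diejen and Sahi \cite{Cherednik,vD,Sahi}, see also \cite[\S\S4.4, 5.3]{Mac03}.
Half-partitions are allowed when $-1$ and $-q^{1/2}$ occur among $t_1,t_2,t_3$.

First, with $z=z(\mu)$,
\begin{equation}\label{evaluation}
K_\mu(t_0t^{n-1},\dots,t_0t,t_0)=\mathrm{const}\cdot\Gamma(z)
\prod_i(t_0t^{n-i})^{-\mu_i}\prod_{i<j}\frac{(z_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty},
\end{equation}
where the constant depends on $\mu$ only through whether $\mu$ is a partition or
a half-partition.

Second, let $\mathbf K_\mu$ be $K_\mu$ divided by \eqref{evaluation}, and let
$f=K_\rho$ for a fixed $\rho$. Then
\begin{equation}\label{Pieri}
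f\,\mathbf K_\mu=\sum_{\mu+\nu\text{ dominant}}C_\nu(z(\mu))\,\mathbf K_{\mu+\nu},
\end{equation}
where the $C_\nu$ are the coefficients of a difference operator that does not
depend on $\mu$. They are rational functions, with poles only where $z_i^2$,
$z_iz_j$ or $z_i/z_j$ is a power of $q$. They satisfy
$C_{\sigma\nu}(\sigma z)=C_\nu(z)$ for every signed permutation $\sigma$.

\section{A vanishing property}\label{SecZero}

Define $f_\la$ and $c_\la$ by
\begin{equation}\label{cdef}
\begin{aligned}
\hK_0(Q;\bt)&=\sum_\la f_\la(Q)P_\la,\\
\hK_0(Q_1;\bt)\hK_0(Q_2;\bt)&=\sum_\la c_\la(Q_1,Q_2)\hK_\la(Q_1Q_2;\bt).
\end{aligned}
\end{equation}
The product $P_\mu P_\nu$ involves only partitions containing both $\mu$ and
$\nu$. By (K1) there are therefore rational functions $M^\la_{\mu\nu}$, regular
at $0$, such that
\begin{equation}\label{cM}
c_\la(Q_1,Q_2)=\sum_{\mu,\nu\subset\la}f_\mu(Q_1)f_\nu(Q_2)M^\la_{\mu\nu}(Q_1Q_2).
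\end{equation}
Moreover, $c_\la(Q,0)=f_\la(Q)$ by (K2).

Let $G$ be the group of all $\pm q^{i/2}t^{j/2}$ with $i,j\in\mathbb Z$. In the
rest of this section we fix $\bt\in G^4$ such that
\begin{equation}\label{tcond}
q/t_r^2\in\M\qquad(0\leq r\leq3).
\end{equation}

\begin{proposition}\label{PropZero}
Let $y\in y_J\M$ for some $J$. If $y^2\in\kappa\M$, assume in addition that
$y\in y_{J^c}\M$. Then every $f_\la$ is regular at $y$. If $y^2=\chi_s$ for some
$s\in\la$, then $c_\la(y,Q)=0$ and $f_\la(y)=0$.
\end{proposition}

We prepare the proof with two lemmas. For $y\in G$ with $y^2=q_1^aq_2^b\in\M$,
let $\W_y$ be the set of $F\in\hat\Lambda$ with the following property: for $Q$
an indeterminate and every $\mu$, the product $F\hK_\mu(Q;\bt)$ is a combination
of the $\hK_\la(yQ;\bt)$ with $\la_{k+b}\leq\mu_k+a$ for all $k$. This is a closed
subspace, and $\W_y\W_{y'}\subset\W_{yy'}$.

For $i,j\geq0$ let $V_{i,j}\subset\hat\Lambda$ be the closed span of the
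coefficients of the monomials in $u,v$ in
\begin{equation}\label{super}
E(u_1^\pm)\cdots E(u_j^\pm)H(v_1^\pm)\cdots H(v_i^\pm).
\end{equation}
Such alphabets, with two kinds of letters, come from the theory of super
Macdonald polynomials \cite{SV}.

\begin{lemma}\label{LemWeights}
We have $V_{i,j}\subset\W_{q_1^jq_2^i}$ and $\Pi_J\in\W_{y_J}$.
\end{lemma}

\begin{proof}
The first claim follows from the first two lines of Lemma~\ref{LemStrips}.
For the second, write $y_J^2=q_1^aq_2^b$. By \eqref{tcond}, we can pass from $\bt$
to $\bt^J$ by $a$ steps $t_r\mapsto q_1t_r$ and $b$ steps $t_r\mapsto q_2t_r$. So
by the last two lines of Lemma~\ref{LemStrips}, $\hK_\mu(Q;\bt)$ is a combination
of the $\hK_\la(Q;\bt^J)$ with $\la_{k+b}\leq\mu_k+a$. Now multiply by $\Pi_J$ and
use (K3).
\end{proof}

\begin{lemma}\label{LemGeneric}
Let $Q_0=q_1^jq_2^i\in\M$, and let $\bu$ be any four nonzero parameters with
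$Q_0^2\notin\kappa(\bu)\M$. Then $\hK_0(Q_0;\bu)\in V_{i,j}$.
\end{lemma}

\begin{proof}
At $Q=Q_0$ the sum in (I3) is restricted to $\nu_{i+1}\leq j$. It thus suffices
to show that $\hP_\nu(Q_0;w)\in V_{i,j}$ for such $\nu$.

Starting from $\hP_0(1;w)=1$ and applying (I2), we can write \eqref{super} as
\[
\sum_{\nu_{i+1}\leq j}g_\nu(u,v)\hP_\nu(Q_0;w)
\]
with Laurent polynomials $g_\nu$. By (I1) and induction, $g_\nu$ has total degree
at most $\abs\nu$, and its component of that degree is the coefficient of $P_\nu$
in $\prod_kE(u_k)\prod_kH(v_k)$. For $q=t$ these coefficients are the hook Schur
functions $s_\nu[v-u]$, which are linearly independent for $\nu_{i+1}\leq j$
\cite{BR}. Hence the $g_\nu$ are linearly independent. Applying to \eqref{super}
a linear functional that is $1$ on $g_\nu$ and $0$ on the others shows that
$\hP_\nu(Q_0;w)\in V_{i,j}$.
\end{proof}

When $y^2\in\kappa\M$, a zero in (I3) meets a pole. We deal with this by a
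limiting argument modelled on Rains' \cite[Lemma 5.10]{Rains14}, which is restated
in \cite[Lemma 3.2]{RW}.

\begin{proof}[Proof of Proposition~\ref{PropZero}]
We will show that $\hK_0(Q;\bt)$ is regular at $y$ and that
$\hK_0(y;\bt)\in\W_y$. If $y^2=q_1^aq_2^b=\chi_s$ with $s\in\la$, then
$\la_{b+1}>a$. Taking $\mu=0$ in the definition of $\W_y$ then gives
$c_\la(y,Q)=0$, and $Q=0$ gives $f_\la(y)=0$.

Write $y=y_JQ_0$ with $Q_0=q_1^jq_2^i$, and put $\bu:=\bt^J$. Then
$\hK_0(Q;\bt)=\Pi_J\hK_0(Q/y_J;\bu)$ and $Q_0^2/\kappa(\bu)=y^2/\kappa$. If
$y^2\notin\kappa\M$, the claim follows from Lemmas~\ref{LemWeights} and
\ref{LemGeneric}.

Otherwise $y=y_{J^c}q_1^{j'}q_2^{i'}$ with $i',j'\geq0$, so that
$y^2/\kappa=q_1^{j+j'}q_2^{i+i'}$. Consider
\[
F(\xi,\eta):=\hK_0(\xi Q_0;\bu_\eta),\qquad \bu_\eta:=(u_0,u_1,u_2,\eta u_3).
\]
In (I3), the only denominator that vanishes at $(\xi,\eta)=(1,1)$ is
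$1-\xi^2\eta$. It belongs to the square $(i+i'+1,j+j'+1)$. Any $\nu$ containing
this square also contains $(i+1,j+1)$, which contributes the numerator $1-\xi$.
So each coefficient of $F$ has the form $h/(1-\xi^2\eta)$, where $h$ is regular
at $(1,1)$ and vanishes there.

The limits of such a coefficient at $(1,1)$ along the curves $\eta=1$, $\xi=1$
and $\xi\eta=1$ are $-h_\xi/2$, $-h_\eta$ and $h_\eta-h_\xi$, in terms of the
partial derivatives at $(1,1)$. Hence the three limits $F_1,F_2,F_3$ of $F$
exist, and
\[
2F_1=F_2+F_3.
\]
In particular $\hK_0(Q;\bt)$ is regular at $y$, with value $\Pi_JF_1$.

By Lemma~\ref{LemGeneric}, $F(1,\eta)\in V_{i,j}$ for generic $\eta$, so that
$F_2\in V_{i,j}$. For $F_3$, apply (K3) with $I:=\{0,1,2,3\}$. On $\xi\eta=1$ we
have $\xi Q_0/\kappa(\bu_\eta)=y/y_{J^c}$, and thus
\[
F(\xi,1/\xi)=\Pi_I(\bu_{1/\xi})\,\hK_0\big(q_1^{j'}q_2^{i'};q/\bu_{1/\xi}\big).
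\]
Lemma~\ref{LemGeneric} now gives $F_3\in\Pi_I(\bu)V_{i',j'}$. Since
$\Pi_J\Pi_I(\bu)=\Pi_{J^c}$,
\[
\hK_0(y;\bt)\in\Pi_JV_{i,j}+\Pi_{J^c}V_{i',j'},
\]
and both summands lie in $\W_y$ by Lemma~\ref{LemWeights}.
\end{proof}

\section{Product formulas}\label{SecProducts}

\subsection{Statement of results}
We consider four choices of $\bt$. Each comes with a subgroup $G^+$ of index two
in $G$, given in the last column by a condition on $\pm q^{i/2}t^{j/2}$.
\[
\begin{array}{c|l|c|l}
&(t_0,t_1,t_2,t_3)&\kappa&G^+\\ \hline
\mathrm B&(t,\,-1,\,q^{1/2},\,-q^{1/2})&p&j\text{ even}\\
\mathrm C&((qt)^{1/2},\,-(qt)^{1/2},\,q^{1/2},\,-q^{1/2})&q_2&i\text{ even}\\
\mathrm K&(-t^{1/2},\,-(qt)^{1/2},\,-1,\,-q^{1/2})&p&\text{sign }+\\
\mathrm T&(t^{1/2},\,-t^{1/2},\,q^{1/2},\,-q^{1/2})&p&i+j\text{ even}
\end{array}
\]
By \cite[\S2.7]{RW}, the corresponding polynomials $K_\mu$ are, in order,
\[
P^{\BB}_\mu(q,t,t),\quad P^{\CB}_\mu(q,t,qt),\quad
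P^{\BC}_\mu(q,t,-t^{1/2}),\quad P^{\CB}_\mu(q,t,t).
\]
Let $G^-:=G\setminus G^+$. For a monomial $u$ in $q^{\pm1},t^{\pm1}$, let
$\{Q;u\}_\pm$ be the product of $1-Q/y$ over those $y\in G^\pm$ with $y^2=u$. Set
\[
R_\la(Q):=\prod_{s\in\la}\frac{\{Q;\chi_s\}_+}{\{Q;\kappa\chi_s\}_-},\qquad
S_\la(Q):=\prod_{s\in\la}\frac{\{Q;\kappa^2\psi_s\}_+}{\{Q;\kappa\psi_s\}_-}.
\]
Call $\la$ \emph{balanced} if $\deg R_\la=0$. In cases B and K every partition is
balanced. In case C the balanced partitions are the even ones, and in case T they
are those with empty $2$-core. Only in case T can $\deg R_\la$ be negative.

For balanced $\la$, define $\beta_\la$ in the four cases to be
\[
b^{\mathrm{el}}_\la,\qquad
b^{\mathrm{oa}}_\la:=\prod_{a\od}\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},\qquad
b^-_\la(q^{1/2},t^{1/2}),\qquad b^{\mathrm{tc}}_\la,
\]
where $b^-_\la(q,t):=\prod_{s\in\la}(1+q^at^{l+1})/(1-q^{a+1}t^l)$.

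\begin{theorem}\label{ThmMain}
In each of the cases \textup{B, C, K} and \textup{T},
\[
\hK_0(Q_1;\bt)\hK_0(Q_2;\bt)=\sum_{\la\textup{ balanced}}
\beta_\la R_\la(Q_1)R_\la(Q_2)S_\la(Q_1Q_2)\,\hK_\la(Q_1Q_2;\bt).
\]
\end{theorem}

Case B gives Theorem~\ref{ThmB}. The other three cases read as follows.

\begin{corollary}\label{CorProducts}
Let $m_1,m_2$ be nonnegative integers and $m:=m_1+m_2$.

\textup{(C)} For $P_\mu=P^{\CB}_\mu(x;q,t,qt)$,
\[
P_{m_1^n}P_{m_2^n}=\sum_{\la\ev}b^{\mathrm{oa}}_\la
\prod_{a'\ev}\frac{A_s(q^{2m_1})A_s(q^{2m_2})}{A_s(q^{2m_1-1}t)A_s(q^{2m_2-1}t)}
\prod_{a\ev}\frac{\hat A_s(q^{2m+1}t)}{\hat A_s(q^{2m+2})}\;P_{m^n-\la}.
\]

\textup{(K)} For $P_\mu=P^{\BC}_\mu(x;q^2,t^2,-t)$,
\[
P_{(\frac{m_1}2)^n}P_{(\frac{m_2}2)^n}=\sum_\la b^-_\la(q,t)\prod_{s\in\la}
\frac{A_s(q^{m_1})A_s(q^{m_2})\hat A_s(q^{m-1}t)}
{A_s(-q^{m_1-1}t)A_s(-q^{m_2-1}t)\hat A_s(-q^m)}\;P_{(\frac m2)^n-\la}.
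\]

\textup{(T)} For $P_\mu=P^{\CB}_\mu(x;q,t,t)$, and $\la$ running over partitions
with empty $2$-core,
\[
P_{m_1^n}P_{m_2^n}=\sum_\la
\frac{b^{\mathrm{tc}}_{\la;m_1}b^{\mathrm{tc}}_{\la;m_2}}{b^{\mathrm{tc}}_\la}\,
\frac{\prod_{a+l\ev}\hat A_s(q^{2m-1}t)}{\prod_{a+l\od}\hat A_s(q^{2m})}\;P_{m^n-\la}.
\]
\end{corollary}

The formula proposed in \cite[Open problem 7]{RW} differs from (C) in two
places. It has $m-1$ instead of $m$ in the last product, and the parameter $t$
instead of $qt$ in the polynomials on the right. These corrections are needed
already for $n=m_1=m_2=1$, where Rogers' formula gives
\[
P_1^2=P_2+\frac{(1-q^2)(1-q^2t^2)}{(1-qt)(1-q^3t)}.
\]

\subsection{Separation of variables}
For $f=\sum_un_uu\in\mathbb Z[q_1^{\pm1},q_2^{\pm1}]$ define divisors on the
$Q$-line by
\[
[f]_\pm:=\sum_un_u\sum_{y\in G^\pm,\;y^2=u}(y),\qquad [f]:=[f]_++[f]_-.
\]
All four cases satisfy \eqref{tcond}, and the eight numbers $y_J$ are
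\begin{align*}
\mathrm B&:\ \pm1,\ \pm q_1^{1/2},\ \pm q_1^{1/2}q_2,\ \pm p,\\
\mathrm C&:\ \pm1,\ \pm q_2^{1/2},\ \pm q_2^{1/2},\ \pm q_2,\\
\mathrm K&:\ 1,\ q_1^{1/2},\ q_2^{1/2},\ p^{1/2},\ p^{1/2},\ q_1q_2^{1/2},\ q_1^{1/2}q_2,\ p,\\
\mathrm T&:\ \pm1,\ \pm p^{1/2},\ \pm p^{1/2},\ \pm p.
\end{align*}
In every case this list can be written as
\begin{equation}\label{star}
\sum_J(y_J)=\big[(1+q_1)(1+\kappa)(1+\kappa/q_1)\big]_+.
\end{equation}

\begin{proposition}\label{PropSep}
Proposition~\ref{PropZero} applies to every $y\in G^+$ with $y^2\in\M$. If
$\deg R_\la>0$ then $c_\la=0$. If $\la$ is balanced, there is a rational function
$\gamma_\la$, regular at $0$, such that
\[
c_\la(Q_1,Q_2)=R_\la(Q_1)R_\la(Q_2)\gamma_\la(Q_1Q_2),\qquad
f_\la(Q)=\gamma_\la(0)R_\la(Q).
\]
\end{proposition}

\begin{proof}
Write $y=y_0q_1^jq_2^i$ with $i,j\geq0$ and $y_0^2\in\{1,q_1,q_2,p\}$. Since
$y_0\in G^+$, the list above shows that $y_0=y_J$ for some $J$. Suppose that
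$y^2/\kappa=q_1^kq_2^l\in\M$. As $\kappa\in\{q_2,p\}$, we have
$k\geq\max\{0,2j-1\}\geq j$, and similarly $l\geq i$. Thus
$y/y_{J^c}=q_1^{k-j}q_2^{l-i}\in\M$, which proves the first claim.

By (I1) and (I3), the poles of $f_\mu$ in $Q\neq0,\infty$ are simple and satisfy
$Q^2=\kappa\chi_s$ for some $s\in\mu$. By the first claim, none of them lies in
$G^+$. By (K2), $f_\mu$ is regular at $0$ and $\infty$.

Now treat $Q=Q_1Q_2$ as a constant, and regard $c_\la(Q_1,Q/Q_1)$ as a function
of $Q_1$. By \eqref{cM} it is regular at $0$ and $\infty$, and its poles are
bounded by those of $R_\la(Q_1)R_\la(Q/Q_1)$. The zeros of this last product are
simple. By Proposition~\ref{PropZero} and the symmetry of $c_\la$, all of them
are zeros of $c_\la(Q_1,Q/Q_1)$. Hence
\[
\frac{c_\la(Q_1,Q/Q_1)}{R_\la(Q_1)R_\la(Q/Q_1)}
\]
is a Laurent polynomial in $Q_1$. If $\deg R_\la>0$ it vanishes at $0$ and
$\infty$, and so is zero. If $\deg R_\la=0$ it is bounded there, and so is
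constant. The remaining statements follow on setting $Q_2=0$.
\end{proof}

\subsection{Complementation}
Call a nonnegative integer $m$ \emph{admissible} if $q^{m/2}\in G^+$. This is no
condition in cases B and K, and means that $m$ is even in cases C and T. If $m$
is admissible and $\la\subset m^n$ is balanced, then $\la^c:=m^n-\la$ is balanced
as well.

For functions of $Q$, write $f\doteq g$ if $f$ equals $g$ times a nonzero
constant and a power of $Q$. Put
\[
d_\la(Q_1,Q_2):=R_\la(Q_1)R_\la(Q_2)S_\la(Q_1Q_2).
\]

\begin{proposition}\label{PropComp}
Let $m$ be admissible, $\la\subset m^n$ and $\bar Q:=\kappa q_2^n/pQ$. There is a
nonzero rational function $N(Q)$ such that
\begin{equation}\label{compc}
c_\la(q^{m/2},Q)\doteq N(Q)\,c_{\la^c}(q^{m/2},\bar Q).
\end{equation}
If $\la$ is balanced, then also
\begin{equation}\label{compd}
d_\la(q^{m/2},Q)\doteq N(Q)\,d_{\la^c}(q^{m/2},\bar Q).
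\end{equation}
\end{proposition}

\begin{proof}
In all four cases $\kappa\M$ contains no power of $q$, and $\hat t_0^2$ and the
$t_0t_r$ contain a positive power of $t$. So the specialisations below meet no
poles, and \eqref{evaluation} is nonzero.

\emph{Proof of \eqref{compc}.} By Proposition~\ref{PropZero},
$c_\mu(q^{m/2},Q)=0$ if $\mu_1>m$. For integers $k\geq m$, equations
\eqref{virtual} and \eqref{cdef} therefore give
\[
K_{(\frac m2)^n}K_{k^n}=\sum_{\mu\subset m^n}c_\mu(q^{m/2},q^k)K_{(\frac m2+k)^n-\mu}.
\]
Compare this with \eqref{Pieri} for $f=K_{(m/2)^n}$. Put
$z_i:=\hat t_0Qt^{n-i}$, $\nu_i:=m/2-\la_{n+1-i}$ and $z'_i:=q^{\nu_i}z_i$. The
factors of \eqref{evaluation} other than $\Gamma$ contribute a ratio that does
not depend on $k$. Hence
\begin{equation}\label{cGamma}
c_\la(q^{m/2},Q)\doteq C_\nu(z)\,\Gamma(z)/\Gamma(z').
\end{equation}
This holds at first for $Q=q^k$, and then identically, because both sides are
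rational in $Q$. For odd $m$, rationality uses that in cases B and K the
$\hat t_r$ form two pairs $(u,q^{1/2}u)$.

The signed permutation $z_i\mapsto1/z_{n+1-i}$ replaces $Q$ by $\bar Q$ in $z$,
and $\la$ by $\la^c$ in $\nu$. By the symmetry of the $C_\nu$,
\[
c_{\la^c}(q^{m/2},\bar Q)\doteq C_\nu(z)\,\Gamma(1/z)/\Gamma(1/z').
\]
Using $(u;q)_\infty(q/u;q)_\infty=\theta(u;q)$, we can write
$\Gamma(z)/\Gamma(1/z)$ as a quotient of theta functions times
\[
\mathcal N(z):=\prod_i\frac{(z_i^2,qz_i^2;q)_\infty}{\prod_r(\hat t_rz_i,qz_i/\hat t_r;q)_\infty}
\prod_{i<j}\frac{(z_iz_j,qz_iz_j;q)_\infty}{(tz_iz_j,qz_iz_j/t;q)_\infty}.
\]
Under $z\mapsto z'$ the theta quotient changes by a monomial, where for odd $m$
we again pair the $\hat t_r$. This proves \eqref{compc} with
$N:=\mathcal N(z)/\mathcal N(z')$.

\emph{Proof of \eqref{compd}.} We compare divisors in $Q\neq0,\infty$, and expand
$1/(1-q_1)$ in powers of $q_1^{-1}$. Put
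\[
\alpha:=q^{m/2},\qquad Z_i:=q_1^{\la_i}q_2^{i-1}/\alpha,
\]
so that $\alpha,Z_i\in G^+$ and $z'_{n+1-i}=\hat t_0Q/Z_i$. Let
\[
Z:=\sum_iZ_i,\qquad e:=\sum_{i<j}Z_iZ_j,\qquad g:=\sum_iZ_i^2.
\]
Let $Z_0,e_0,g_0$ be the same three sums with $q_2^{i-1}$ in place of each $Z_i$,
and set $\delta e:=e-e_0$ and $\delta g:=g-g_0$.

The factors of $N$ that do not involve the $\hat t_r$ have divisor $[V]$, where
\[
(1-q_1)V=\kappa(1-1/p)(1-q_2)\,\delta e+\kappa(1+1/q_1)\,\delta g.
\]
The eight numbers $\hat t_0\hat t_r$ and $q\hat t_0/\hat t_r$ are the $q/y_J$. So
the remaining factors are
$\prod_{i,J}(qQ/y_JZ_i;q)_\infty/(qQ/y_Jq_2^{i-1};q)_\infty$. By \eqref{star},
\begin{equation}\label{divN}
\operatorname{div}N=[V]-\Big[\frac{(1+\kappa)(1+\kappa/q_1)}{1-q_1}\,\delta g\Big]_+.
\end{equation}

Next, let $*$ invert $q_1$ and $q_2$. The number $R_\la(\alpha)$ is finite and
nonzero because $\la_1\leq m$, and the same holds for $\la^c$. The substitution
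$Q\mapsto\bar Q$ preserves $G^\pm$. By the definitions of $R$ and $S$,
\begin{equation}\label{divd}
\operatorname{div}\frac{d_\la(\alpha,Q)}{d_{\la^c}(\alpha,\bar Q)}
=[W(\kappa^2)]_+-[\kappa W(1)]_-,
\end{equation}
where
\[
W(\xi):=X_\la+\xi\alpha^{-2}\Psi_\la-q_2^{2n}p^{-2}\big(\xi X^*_{\la^c}+\alpha^2\Psi^*_{\la^c}\big).
\]
Complementation replaces $Z_i$ by $q_2^{n-1}/Z_{n+1-i}$. So \eqref{Xrows} and
\eqref{Psirows} give
\begin{align*}
(1-q_1)X_\la&=Z_0-\alpha Z,\\
(1-q_1)\Psi_\la&=p^{-1}\alpha^2\big(q_2^nZ/\alpha+(1-q_2)e-q_2g\big),\\
(1-q_1)X^*_{\la^c}&=pq_2^{-n}(Z/\alpha-Z_0),\\
(1-q_1)\Psi^*_{\la^c}&=p^2q_2^{-2n}\alpha^{-2}\big((1-q_2)e+g-\alpha Z\big).
\end{align*}
The terms in $Z$ cancel in $W(\xi)$. Since $(1-q_2)e_0+g_0=Z_0$ and
$(1-q_2)e_0-q_2g_0=-q_2^nZ_0$, we are left with
\[
(1-q_1)W(\xi)=(\xi/p-1)(1-q_2)\,\delta e-(1+\xi/q_1)\,\delta g.
\]
In particular $V=-\kappa W(1)$, so that \eqref{divN} and \eqref{divd} agree on
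$G^-$. Their difference is
\[
\Big[\frac{(\kappa+1)(\kappa-p)(1-q_2)}{p(1-q_1)}\,\delta e\Big]_+.
\]
This is zero in cases B, K and T, where $\kappa=p$. In case C the argument is
$(1-q_2^2)\,\delta e/q_1$. As $m$ and all $\la_i$ are even, each of its monomials
has odd degree in $q$, and hence no square root in $G^+$.
\end{proof}

\begin{corollary}\label{CorUnbalanced}
If $\la$ is not balanced then $c_\la=0$.
\end{corollary}

\begin{proof}
It remains to consider case T with $\deg R_\la<0$. If $m$ and $n$ are even and
$\la\subset m^n$, then $\deg R_{\la^c}=-\deg R_\la>0$. By
Proposition~\ref{PropSep} and \eqref{compc}, $c_\la(q^{m/2},Q)=0$ for all large
even $m$. Hence $c_\la=0$.
\end{proof}

\begin{lemma}\label{LemMoves}
Every balanced partition can be reduced to $0$ by a sequence of complementations
in rectangles of admissible width and, in case \textup{T}, conjugations.
\end{lemma}

\begin{proof}
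These moves preserve balancedness. Among the partitions that can be reached,
choose $\la$ with $\la_1+l(\la)$ minimal, and suppose that $\la\neq0$. Put
$m:=\la_1$ and $n:=l(\la)$.

If $m$ is admissible, then $m^n-\la$ contradicts minimality. This disposes of
cases B, C and K. In case T it shows that $m$ is odd, and by conjugation that $n$
is odd. The partition $\mu:=(m+1)^n-\la$ has length $n$ and
$\mu_1=m+1-\la_n$, so that $\la_n=1$. The complement of $\mu$ in $m^{n+1}$ can be
reached by conjugating before and after a complementation. It equals
\[
(m,\la_1-1,\dots,\la_{n-1}-1).
\]
This partition is again minimal, so it has length $n$ and last part $1$.
Iterating, we find $\la=(n,n-1,\dots,1)$, which does not have empty $2$-core.
\end{proof}

\subsection{The constants}

\begin{proposition}\label{PropConst}
For balanced $\la$ we have $\gamma_\la(0)=\beta_\la$.
\end{proposition}

\begin{proof}
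By Proposition~\ref{PropSep} and (K2), $\gamma_\la(0)$ is the coefficient of
$P_\la$ in $\Phi$. In cases B and C the claim is therefore one of Macdonald's
Littlewood identities \cite[p.~349]{Mac95}. In case K it is Kawanaka's identity,
proved in \cite{LSW}.

In case T, we first put $b^{\mathrm{tc}}_\la R_\la$ in a symmetric form. Replace
$(q_1,q_2)$ by $(-q_1,-q_2)$ in \eqref{PsiX}. As $\la$ is balanced, the right
side then vanishes to second order at $q_1=q_2=1$. The value of the left side
shows that $a+l$ is even for exactly half of the squares. Its first derivatives
show that
\[
\prod_{s\in\la}\psi_s^{(-1)^{a+l}}\chi_s^{(-1)^{a'+l'}}=1.
\]
Together with $q^at^l\psi_s=(q^{\la_i-1}t^{1-i})^2$, this gives
\[
g_\la(Q):=b^{\mathrm{tc}}_\la R_\la(Q)=
\frac{\prod_{a+l\ev}\br{q^at^{l+1}}}{\prod_{a+l\od}\br{q^{a+1}t^l}}\cdot
\frac{\prod_{a'+l'\ev}\br{Q^2q^{-a'}t^{l'}}}{\prod_{a'+l'\od}\br{Q^2q^{-a'-1}t^{l'+1}}}.
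\]
The ratio $f_\la/g_\la$ does not depend on $Q$. We show that the property
$f_\la=g_\la$ is preserved by the moves of Lemma~\ref{LemMoves}.

Let $m$ be even and $\la\subset m^n$. The polynomial $K_{(m/2)^n}$ is invariant
under $x\mapsto1/x$, and $P_{\la^c}(x)=(x_1\cdots x_n)^mP_\la(1/x)$. Hence
\begin{equation}\label{palindrome}
f_\la(q^{m/2})=f_{\la^c}(q^{m/2}).
\end{equation}
On the other hand, $g_\la(q^{m/2})=\prod_u\br{u}^{n_u}\neq0$, where $\sum_un_uu$
is the part of $qU_\la$ of even total degree minus the part of $tU_\la$ of odd
total degree, with
\[
U_\la:=\sum_{s\in\la}\big(q^{m-1-a'}t^{l'}-q^at^l\big)
=\frac{1-q}{1-t}\sum_{1\leq j<k\leq m}q^{k-j-1}\big(t^{\la'_j-\la'_k}-1\big).
\]
The second form follows by summing over each column. It is invariant under
$\la'_j\mapsto n-\la'_{m+1-j}$. So $g_\la$ also satisfies \eqref{palindrome}.

For conjugation, note that the parameters of case T are permuted by
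$\bt\mapsto-(qt)^{1/2}/\bt$. By (K4),
\[
f_{\la'}(1/Q;t,q)=f_\la(Q;q,t)\prod_{s\in\la}\frac{\br{q^{a+1}t^l}}{\br{q^at^{l+1}}}.
\]
The symmetric form of $g_\la$ shows that it obeys the same relation. Since
$f_0=g_0=1$, Lemma~\ref{LemMoves} completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{ThmB}, \ref{ThmCore} and \ref{ThmMain}}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Proposition~\ref{PropSep} and Corollary~\ref{CorUnbalanced}, we must show that
$\gamma_\la=\beta_\la S_\la$ for balanced $\la$. We have
$c_\la/d_\la=(\gamma_\la/S_\la)(Q_1Q_2)$. So Proposition~\ref{PropComp} shows that
the property $\gamma_\la\doteq S_\la$ is preserved by admissible complementation.

In case T it is also preserved by conjugation. Indeed, by (K4),
$c_{\la'}(1/Q_1,1/Q_2;t,q)$ is a nonzero constant multiple of
$c_\la(Q_1,Q_2;q,t)$, and conjugation combined with $q\leftrightarrow t$ inverts
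$\chi_s$, $\psi_s$ and $\kappa$.

By Lemma~\ref{LemMoves}, $\gamma_\la\doteq S_\la$ for all balanced $\la$.
Finally, $S_\la(0)=1$ and $\gamma_\la(0)=\beta_\la\neq0$ by
Proposition~\ref{PropConst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB} and Corollary~\ref{CorProducts}]
In Theorem~\ref{ThmMain} restrict to $n$ variables. Take $Q_k=q^{m_k/2}$ in cases
B and K, and $Q_k=q^{m_k}$ in cases C and T. No poles are met, since $\kappa\M$
contains no power of $q$. The factors $R_\la(Q_k)$ bound $\la_1$, so that
\eqref{virtual} applies to every surviving term. It remains to write out $R_\la$
and $S_\la$, using that $\psi_s=q^{\hat a-1}t^{1-\hat l}$, that
$\hat a-1\equiv a$ and that $\hat l-1\equiv l\pmod 2$. In case C we pair the
squares $(i,2j-1)$ and $(i,2j)$, and in case K we replace $(q,t)$ by $(q^2,t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCore}]
In case T we have shown that $f_\la=b^{\mathrm{tc}}_\la R_\la$ if $\la$ has empty
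$2$-core, and $f_\la=0$ otherwise. At $Q=q^m$ this is \eqref{core1}.

For \eqref{core2}, keep the $G^\pm$, $R_\la$, $f_\la$ and $\Phi$ of case T. Let
$f^\circ_\la$ and $\Phi^\circ$ belong to $\bt^\circ:=(\pm1,\pm(qt)^{1/2})$. This
quadruple satisfies \eqref{tcond} and has $\kappa=p$. The pairs
$\{y_J,y_{J^c}\}$ are
\[
\{1,p\},\qquad\{-q_1,-q_2\},\qquad\{p^{1/2},p^{1/2}\},\qquad\{-p^{1/2},-p^{1/2}\}.
\]
Hence Proposition~\ref{PropZero} applies to every $y\in G^+$ with $y^2\in\M$,
except $y=-1$. Counting zeros and poles as in Proposition~\ref{PropSep}, we see
that
\[
L_\la(Q):=(1+Q)f^\circ_\la(Q)/R_\la(Q)
\]
is a polynomial of degree at most $1-\deg R_\la$. Since $\deg R_\la$ is even,
$f^\circ_\la=0$ if $\deg R_\la>0$. Equation \eqref{palindrome} holds for
$f^\circ$ too, so the argument of Corollary~\ref{CorUnbalanced} gives
$f^\circ_\la=0$ if $\deg R_\la<0$.

For balanced $\la$ the polynomial $L_\la$ is linear, and we determine it at $0$
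and $\infty$. Expanding logarithms in power sums shows that
\[
\Phi(x;1/q,1/t)=\Phi^\circ(p^{1/2}x;q,t),\qquad
\Phi^\circ(x;1/q,1/t)=\Phi(p^{1/2}x;q,t).
\]
By (K2) and $P_\la(1/q,1/t)=P_\la(q,t)$, it follows that
\[
f_\la(\infty)=p^{\abs\la/2}f^\circ_\la(0),\qquad
f^\circ_\la(\infty)=p^{\abs\la/2}f_\la(0).
\]
Since $R_\la(\infty)=p^{\abs\la/2}w_\la$, we obtain
$L_\la(Q)=b^{\mathrm{tc}}_\la(w_\la+Q/w_\la)$. At $Q=q^m$ this is \eqref{core2}.
\end{proof}

\section{Open problems}\label{SecOpen}

Applying (K4) to cases B and C of Theorem~\ref{ThmMain} gives formulas of the
same shape for $\bt=((qt)^{1/2},-(t/q)^{1/2},\pm q^{1/2})$ and
$\bt=(\pm1,\pm q^{1/2})$. We have not shown that the resulting list is complete.

\begin{problem}
Determine all $\bt$ for which every $c_\la(Q_1,Q_2)$ is a product of functions of
$Q_1$, $Q_2$ and $Q_1Q_2$.
\end{problem}

Both factors in our products are rectangular. The near-rectangular identities of
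\cite[Open problem 3]{RW} suggest the next case.

\begin{problem}
Find a factorised expansion of $\hK_{1^k}(Q_1;\bt)\hK_0(Q_2;\bt)$ in case
\textup{C}.
\end{problem}

\end{document}
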